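\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ram}{\operatorname{Ram}}

\begin{document}
\title[Holomorphic curves and arbitrary smooth families]{Holomorphic Curves in Base Spaces of Arbitrary Smooth Projective Families}
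\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\to U$ be a smooth projective family over a complex manifold, with no condition on the fibers. We prove that the fibers over two points at Kobayashi pseudodistance zero have birational maximal rationally connected quotients. For holomorphic curves that meet the discriminant we prove a truncated Second Main Theorem with the optimal constant.
\end{abstract}
\maketitle

\section{Introduction}
Viehweg and Zuo \cite{VZ03} showed that the moduli stack of canonically polarized manifolds is Brody hyperbolic. Lu, Sun and Zuo \cite[Theorem~A]{LSZ} obtained a relative form of this result. For a family of polarized manifolds with semi-ample canonical sheaves, of any variation, they showed that the classifying map contracts all entire curves of the base.

In this paper we drop the hypothesis on the fibers, and we replace entire curves by the Kobayashi pseudodistance $d_U$. The conclusion must then be birational, as one sees by blowing up an abelian surface at the origin and at a moving point. A \emph{smooth projective family} is a proper holomorphic submersion with connected fibers that carries a relatively ample line bundle. We write $R(X)$ for the \emph{rational quotient} of a projective manifold $X$, that is, the base of its maximal rationally connected (MRC) fibration. It is birational to $X$ unless $X$ is uniruled. Our main result is

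\begin{thmx}\label{A}
Let $f:V\to U$ be a smooth projective family over a connected complex manifold, and let $x,y\in U$ satisfy $d_U(x,y)=0$. Then $R(V_x)$ and $R(V_y)$ are birational. If all fibers have semi-ample canonical sheaves, then $V_x\cong V_y$.
\end{thmx}

\begin{corx}\label{B}
Let $f:V\to U$ be as in Theorem~\ref{A}.
\begin{itemize}
\item[a)] The birational class of $R(V_x)$ is constant along every entire curve in $U$.
\item[b)] It is constant on $U$ if $d_U\equiv0$, or if $f$ is a morphism of quasi-projective manifolds and $U$ contains a Zariski dense entire curve.
\item[c)] If each birational class occurs as $R(V_x)$ for at most countably many $x$, then $U$ is Kobayashi hyperbolic.
\end{itemize}
\end{corx}

Theorem~\ref{A} contains the theorem of Lu, Sun and Zuo (see Remark~\ref{recover}) and proves \cite[Conjecture~1.4]{Den19}. For canonically polarized and for Calabi--Yau fibers it is due to Deng \cite{Den19}, building in the first case on To and Yeung \cite{TY15}. For algebraic families of maximal variation, hyperbolicity modulo a proper subvariety was obtained in \cite{PTW19,Den22} under hypotheses on the fibers. The analogue of Corollary~\ref{B}\,b) for special bases and fibers with good minimal models is due to Taji \cite{Taj23}. We do not treat non-projective K\"ahler families, nor the birational type of a uniruled fiber itself.

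We use the recent theorem that a projective manifold with pseudo-effective canonical class has a good minimal model \cite{OAI,HJL}, which is at present available in preprint form. It is applied only to $R(V_x)$ for very general $x$, and the reader may prefer to regard this case as a hypothesis. That case was known earlier when $K_{V_x}$ is semi-ample or $\dim R(V_x)-\kappa(R(V_x))\le3$. The other main algebraic inputs are listed in Theorem~\ref{known}.

Here is the plan of the proof. One reduces to the case where $f$ is algebraic and $U$ is a normal quasi-projective variety. Put $n=\dim R(V_x)$. In Section~\ref{moduli} we construct a diagram
\begin{equation}\label{diagram}
\vcenter{\xymatrix{
U' \ar[r]^-{\mu'} \ar[d] & M' \ar@{^{(}->}[r] & \bar M'\\
U \ar[r]^-{\mu} & M=\Sym^dM' \ar@{^{(}->}[r] & \bar M=\Sym^d\bar M'
}}
\end{equation}
in which $U'\to U$ is a finite Galois cover of degree $d$, and $M'$ parametrizes minimal models of the rational quotients of \emph{all} the fibers. The projective variety $\bar M$ carries a nef $\Q$-line bundle $\lambda$ which is ample on $M$. Its fiber at $\mu(x)$ is
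\[
\bigl(\det H^0(R(V_x),mK)\bigr)^{1/(mP)},\qquad P=h^0(R(V_x),mK),
\]
for a fixed sufficiently divisible $m$. We then carry out the Viehweg--Zuo construction along the holomorphic curve itself, taking roots of pluricanonical forms that exist only locally. The Ahlfors--Schwarz lemma of Section~\ref{AS} turns this into a local Arakelov inequality, Proposition~\ref{key}, which is uniform over all holomorphic curves in $U$.

Our second result is a quantitative form of Corollary~\ref{B}\,a). It measures how often a curve must leave $U$ if $\mu$ does not contract it. Let $p:S\to\C$ be a proper holomorphic map of degree $\delta$ from a connected Riemann surface. For a $(1,1)$-form or a divisor $\Theta$ on $S$ put
\[
N(r,\Theta)=\int_1^r\frac{ds}{s}\int_{|p|<s}\Theta .
\]
For $\Phi:S\to\bar M$ put $T_\Phi(r,\lambda)=N(r,\Phi^*\alpha)$, where $\alpha$ is the curvature of a smooth metric on $\lambda$.

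\begin{thmx}\label{C}
Let $f:V\to U$ be a smooth projective family of quasi-projective manifolds. Let $\Sigma\subset S$ be a closed discrete set, viewed as a reduced divisor. Let $\gamma:S\setminus\Sigma\to U$ be a holomorphic map along which the birational class of $R(V_x)$ is not constant. Then $\mu\circ\gamma$ extends to a holomorphic map $\Phi:S\to\bar M$, and for every $\varepsilon>0$
\[
T_\Phi(r,\lambda)\le\Bigl(\frac n2+\varepsilon\Bigr)\bigl(N(r,\Sigma)+N(r,\Ram p)-\delta\log r\bigr)
\]
for all $r$ outside a set of finite logarithmic measure. The constant $n/2$ is optimal for every $n\ge1$.
\end{thmx}

This is the Nevanlinna counterpart of the sharp Arakelov inequality of \cite{VZ06}. For the Legendre family it becomes Nevanlinna's inequality for three values. Sun \cite{Sun20} proved a Second Main Theorem for maximally varying families of polarized manifolds, and Brotbek and Brunebarbe \cite{BB} proved one for variations of Hodge structure. For semi-ample canonical sheaves and a quasi-finite classifying map, extension over punctures was proved in \cite{DLSZ}.

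\section{An Ahlfors--Schwarz Lemma for Chains of Pseudometrics}\label{AS}
We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. On a hyperbolic Riemann surface $S$ let $\rho\,|dt|^2$ be the Poincar\'e metric, with $\rho=(1-|t|^2)^{-2}$ on the unit disc $\D$. Set
\[
\omega_S=dd^c\log\rho=\tfrac{i}{\pi}\,\rho\,dt\wedge d\bar t .
\]
Systems like \eqref{toda} below occur in \cite{Sch12,TY15,BPW,Den22}, where they are combined into one negatively curved metric. We take a weighted maximum instead, which preserves the sharp constant.

\begin{lem}\label{schwarz}
Let $\Omega\ge0$ be a smooth $(1,1)$-form on $S$, let $E\subset S$ be closed and discrete, and let $l\ge1$. Let $b_0,\dots,b_l\ge0$ be smooth functions on $S\setminus E$, bounded near each point of $E$, with $0<b_0\le1$. Assume that wherever $b_k>0$, the functions $b_j$ with $j<k$ are positive and
\begin{equation}\label{toda}
dd^c\log b_k\ \ge\ \Omega+\Bigl(\frac{b_k}{b_{k-1}}-\frac{b_{k+1}}{b_k}-2k\Bigr)\frac{\omega_S}{2},
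\end{equation}
where $b_0/b_{-1}$ and $b_{l+1}$ are read as $0$. Then there is an upper semicontinuous function $w\le l\log(l(l+1))$ on $S$ such that $w\ge\log b_0$ on $S\setminus E$ and, as currents,
\[
dd^cw\ge\Omega-\tfrac l2\,\omega_S .
\]
\end{lem}

\begin{proof}
We first show that $b_k\le(l(l+1))^k$. For this we may pull back to $S=\D$. Let $\rho_r$ be the Poincar\'e density of the disc of radius $r<1$. The functions $b_k(\rho/\rho_r)^k$ satisfy \eqref{toda} on that disc, and they tend to $b_k$ as $r\to1$. So we may assume that $E$ is finite, and that $b_k$ is bounded and tends to $0$ at the boundary for $k\ge1$.

Put $B_0=1$ and $B_k=\sup b_k$ for $k\ge1$. Let $q$ be a polynomial with zero set $E$ and $|q|\le1$ on the disc. Suppose that $k\ge1$ and $B_k>0$. For $\eta>0$ the function $b_k|q|^\eta$ has a positive maximum at some $t_\eta\notin E$. There $dd^c\log b_k\le0$, and $b_k(t_\eta)\to B_k$ as $\eta\to0$. Hence \eqref{toda} gives
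\[
B_k/B_{k-1}\le B_{k+1}/B_k+2k .
\]
Descending from the last non-zero $B_k$, we find $B_k/B_{k-1}\le l(l+1)$, as required.

Now put $c_k=\prod_{j=1}^kj(l+1-j)$ and $w=\max_k\log(b_k/c_k)$ on $S\setminus E$. This function satisfies the two stated bounds. At a point where the index $k$ attains the maximum, we have
\[
b_k/b_{k-1}\ge k(l+1-k),\qquad b_{k+1}/b_k\le(k+1)(l-k).
\]
Since $k(l+1-k)-(k+1)(l-k)-2k=-l$, we get $dd^c\log b_k\ge\Omega-\frac l2\omega_S$ at that point.

Let $u$ be a local potential of $\Omega-\frac l2\omega_S$. At every point, the continuous function $w-u$ is touched from below by a smooth function whose Laplacian there is non-negative. So $w-u+\eta|t|^2-h$ has no local maximum when $\eta>0$ and $h$ is harmonic. Thus $w-u$ is subharmonic. Being bounded above, it extends across $E$ as a subharmonic function.
\end{proof}

\section{A Classifying Map for Rational Quotients}\label{moduli}
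All spaces and maps in this section are algebraic.

\begin{defi}
A \emph{family of minimal models} is a flat projective morphism $g:Z\to B$ onto a normal variety with the following properties: the fibers are connected and semi-log canonical, the general fiber has canonical singularities, and $K_{Z/B}$ is $\Q$-Cartier and $g$-semi-ample. The family is \emph{canonical} if all fibers have canonical singularities.
\end{defi}

These families are locally stable in the sense of \cite[Chapters~2 and~4]{Kol23}. The locus of canonical fibers is open \cite{Kaw99}, and the notion is preserved by base changes whose image meets this locus. If $B$ is smooth, then $(Z,g^*\Delta)$ is log canonical for every simple normal crossing (snc) divisor $\Delta$, and $Z$ has canonical singularities.

We always take $m\ge2$ such that $mK_{Z/B}$ is Cartier and relatively generated. The sheaf $\cE_m=g_*\mathcal O(mK_{Z/B})$ is then locally free and commutes with base change. This follows from Grauert's theorem and \cite[Lemma~4.1]{Fuj16}, applied to general curves through each point of $B$.

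Let $P$ be the rank of $\cE_m$. An element $e=s_1\wedge\dots\wedge s_P$ of the fiber of $\det\cE_m$ at $b$ defines an $m$-canonical form $s_e=\det(s_i(z_j))$ on $Z_b^P$. Following Narasimhan and Simha \cite{NS68}, we put
\begin{equation}\label{norm}
\|e\|=\Bigl(\int_{Z_b^P}|s_e|^{2/m}\Bigr)^{m/2}.
\end{equation}

\begin{defi}\label{moderate}
Let $L$ be a $\Q$-line bundle on a projective variety $\bar B$, and let $B$ be the complement of an effective Cartier divisor $D$ with canonical section $1_D$. Fix smooth metrics $|\cdot|$ on $L$ and $\mathcal O(D)$. A metric $\|\cdot\|$ on $L|_B$, not assumed continuous, is \emph{moderate} if $\nu=\log(\|\cdot\|^2/|\cdot|^2)$ satisfies
\[
-C\le\nu\le C_\eta-\eta\log|1_D|^2\qquad\text{on $B$, for every }\eta>0 .
\]
\end{defi}

A morphism $h:X\to Y$ of projective manifolds is \emph{semistable} if there is an snc divisor $\Delta$ on $Y$, with $h^*\Delta$ snc, such that in suitable local coordinates
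\begin{equation}\label{ss}
y_i=\prod_{j\in J_i}x_j\qquad(1\le i\le\dim Y).
\end{equation}
Here the $J_i$ are disjoint and non-empty, and $|J_i|=1$ unless $\{y_i=0\}\subset\Delta$. We shall use the following known results.

\begin{thm}\label{known}\
\begin{itemize}
\item[a)] \textup{(\cite{ALT}, strengthening \cite{AK00}.)} A surjective morphism of projective varieties with integral general fiber becomes semistable after an alteration of the base and a modification of the total space.
\item[b)] \textup{(\cite[Theorem~3.3 and \S\S4--5]{Fuj16}.)} Let $h:X\to Y$ be a fibration of projective manifolds whose very general fiber has a good minimal model. Then $X$ has a good minimal model over $Y$. If $h$ is semistable, then $h_*\omega_{X/Y}^m$ is locally free and nef.
\item[c)] \textup{(\cite[Theorem~1.1]{Kaw85} with \cite[Theorem~3.5]{Vie83}.)} For a family of minimal models of maximal birational variation over a projective manifold, $\det\cE_m$ is big.
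\item[d)] \textup{(\cite[\S1, Theorem~1.1]{Jia26}; compare \cite[Chapter~8]{Vie95}.)} Polarized klt good minimal models with fixed numerical invariants form a separated Deligne--Mumford stack of finite type. The normalization of its coarse moduli space is quasi-projective.
\item[e)] \textup{(Gabber, \cite[Theorem~5.1]{Vie95}.)} Let $L$ be a line bundle on a variety $B$. Let $Y^\circ\to B$ be a desingularization, and let $L_Y$ extend the pull-back of $L$ to a smooth compactification $Y$ of $Y^\circ$. For every map from a smooth curve to $B$, suppose given an extension of the pull-back of $L$ to the completed curve. Assume that these extensions are compatible with finite covers, and with $L_Y$ whenever the map lifts to $Y$. Then $L$ extends to a line bundle on some compactification $\bar B$ of $B$ which agrees with $L_Y$ on a common resolution of $\bar B$ and $Y$.
\item[f)] \textup{(Nakamaye's theorem, in the form of \cite{Bir17}.)} For a nef $\Q$-line bundle $L$ on a projective variety, the augmented base locus $\mathbf B_+(L)$ is the union of the positive-dimensional subvarieties on which $L$ is not big.
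\end{itemize}
\end{thm}

\begin{lem}\label{completion}
Let $Z_B\to B$ be a canonical family, with $B\subset\bar B$ as in Definition~\ref{moderate}. There are an alteration $Y\to\bar B$ and a family of minimal models $Z\to Y$ with the following properties. It is birational to a semistable morphism $h:X\to Y$, and over the preimage $Y^\circ$ of $B$ it equals $Z^\circ=Z_B\times_BY^\circ$. Moreover $\det\cE_m$ is nef on $Y$, and its metric \eqref{norm} over $Y^\circ$ is moderate.
\end{lem}

\begin{proof}
Choose $h:X\to Y$ by Theorem~\ref{known}\,a), and a good minimal model $Z_1$ of $X$ over $Y$ by b). Let $Z_1\to I$ be the relative Iitaka fibration. The variety $Z_1$ is terminal, while $Z^\circ$ is canonical with relatively semi-ample canonical class. So $Z_1|_{Y^\circ}\dashrightarrow Z^\circ$ is a crepant birational contraction over $I$.

Let $A$ be the closure in $Z_1$ of the pull-back of an effective ample divisor on $Z^\circ$. For small rational $\eta>0$ the pair $(Z_1,\eta A)$ is klt and of log general type over $I$. It therefore has a log canonical model $Z$ over $I$ \cite{BCHM}, and this model equals $Z^\circ$ over $Y^\circ$. Since $K_{Z_1}$ is $\Q$-trivial over $I$, the model $Z$ is crepant to $Z_1$, and $K_Z$ is semi-ample over $Y$.

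For every snc divisor $\Delta'$ on an open subset of $Y$, the pair $(X,h^*\Delta')$ is log canonical. Hence so are the corresponding pairs on $Z_1$ and $Z$. By \cite[Corollary~4.55]{Kol23}, $Z\to Y$ is flat with semi-log canonical fibers. Finally $\cE_m=h_*\omega^m_{X/Y}$ is nef by b). The metric is estimated in Appendix~\ref{app}.
\end{proof}

The next lemma shows that the rational quotient cannot degenerate in a smooth family. For the basic properties of MRC fibrations see \cite[Chapter~IV]{Kol96}.

\begin{lem}\label{goodred}
Let $(C,0)$ be a smooth pointed curve, $V\to C$ a smooth projective family and $Z\to C$ a family of minimal models of relative dimension $n\ge1$. Suppose that a rational map $V\dashrightarrow Z$ over $C$ induces the MRC fibration of the general fiber. Then $Z_0$ has canonical singularities and is birational to $R(V_0)$.
\end{lem}

\begin{proof}
We shrink $C$ freely, and let $t$ be a local parameter at $0$.

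\emph{Step 1: a model of $Z$ containing $R(V_0)$.} Let $F$ be a very general fiber of the MRC fibration of $V_0$. It is smooth, projective and rationally connected, and it contains every rational curve of $V_0$ that meets it. Limits of general fibers of $V\dashrightarrow Z$ are rationally chain connected and cover $V_0$. A limit that meets $F$ lies in $F$, so the general fibers have dimension at most $\dim F$.

Since $H^1(F,\mathcal O_F)=0$, the normal bundle of $F$ in $V$ is trivial and has no $H^1$. Hence a neighborhood $Q$ of $[F]$ in the Hilbert scheme of $V$ is smooth over $C$, and its universal family is \'etale over $V$. We may take $Q$ and $Q_0$ irreducible. A very general member of $Q$ is rationally connected, so it lies in a fiber of $V\dashrightarrow Z$. By the dimension bound it equals that fiber. Thus $Q$ is birational to $Z$. The map $V\dashrightarrow Q$ is a morphism near $F$ and restricts to the MRC fibration $V_0\dashrightarrow Q_0$.

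\emph{Step 2: $Z_0$ is birational to $Q_0$.} Let $W\subset V$ be a general ample complete intersection, smooth of relative dimension $n$ over $C$. Then $W\dashrightarrow Z$ is dominant and generically finite, and the valuation $\operatorname{ord}_{W_0}$ restricts to $\operatorname{ord}_{Q_0}$.

Let $E$ be a divisor over $Z$ with discrepancy $-1$ for the pair $(Z,Z_0)$. Its center lies in $Z_0$. Choose a section $s$ of $mK_{Z/C}$ that does not vanish identically on this center. The form $\zeta=s\otimes(dt/t)^m$ has a pole of order exactly $m$ along $E$. It therefore has a pole of order exactly $m$ along any divisor $E'$ over $W$ whose valuation extends that of $E$.

On the other hand, $Z$ is canonical, so $\zeta$ pulls back to a regular section of $m(K_W+W_0)$. Since $W$ and $W_0$ are smooth, such a section has no pole along an exceptional divisor. Hence $E'=W_0$ and $E=Q_0$. Every component of $Z_0$ is a possible choice of $E$. So $Z_0$ is irreducible and birational to $Q_0$, the pair $(Z,Z_0)$ is plt, and $Z_0$ is normal.

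\emph{Step 3: $Z_0$ is canonical.} Let $s$ be any section of $mK_{Z/C}$. It pulls back to a rational section of $(\Omega^n_{V/C})^{\otimes m}$ that is regular on the general fiber and at the generic point of $V_0$. This section is therefore regular near $V_0$. Thus $s_0=s|_{Z_0}$ pulls back to a regular tensor on $V_0$.

Resolve $V_0\dashrightarrow Z_0$ to a morphism $\tilde V_0\to\tilde Z_0$ of projective manifolds. By \cite{GHS} it has a section over a general complete intersection curve. So it is smooth at some point above the general point of any given prime divisor of $\tilde Z_0$. It follows that $s_0$ is regular on $\tilde Z_0$. These sections generate $mK_{Z_0}$, so $Z_0$ is canonical.
\end{proof}

The moduli space in Theorem~\ref{known}\,d) has directions in which only the polarization moves. We remove them by slicing, in the manner of \cite{KV04}.

\begin{lem}\label{slice}
Let $Z\to B$ be a canonical family over a quasi-projective base. There are a canonical family $\cZ\to M_1$, where $M_1$ is a finite disjoint union of normal quasi-projective varieties, and a closed subset $\Gamma\subset B\times M_1$ such that:
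\begin{itemize}
\item[a)] each birational class occurs at no more than countably many points of $M_1$;
\item[b)] $\Gamma\to B$ is proper and surjective, and $Z_b\cong\cZ_q$ for $(b,q)\in\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Polarize $Z\to B$. In the corresponding stack of Theorem~\ref{known}\,d), take the open substack of varieties with canonical singularities, and let $\cG$ be its coarse space. By \cite[Proposition~2.6]{Vis89} there is a finite surjection $Q\to\cG$ induced by a polarized family $(\cZ,A)\to Q$. We may take $Q$ normal, with each component dominating a component of $\cG$. Then $Q$ is quasi-projective.

The fibers have rational singularities, so $h^1(\mathcal O)$ is locally constant and $J=\Pic^0(\cZ/Q)$ is an abelian scheme \cite[\S9.5]{Kle05}. Twisting the polarization defines a morphism $J\to\cG$. Let $C_q\subset Q$ be the preimage of the image of $J_q$. The sets $C_q$ are projective, and they partition $Q$.

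The function $\dim C_q$ is upper semicontinuous, since the image of $J$ in $Q\times\cG$ is proper over $Q$. It equals $\dim J_q$ minus the smallest fiber dimension of $J_q\to\cG$. As $J\to Q$ is open, it is therefore also lower semicontinuous. So each set $Q_e=\{q:\dim C_q=e\}$ is open and closed, and is a union of sets $C_q$.

Embed $Q_e$ in a projective space. Containing a given positive-dimensional variety imposes more than $a$ conditions on hypersurfaces of degree $a$. So a general hypersurface of degree $a\ge\dim Q$ contains no positive-dimensional component of any $C_q$. Repeating this argument, we see that the intersection of $e$ general hypersurfaces meets every $C_q\subset Q_e$ in a finite non-empty set. Let $M_1$ be the normalization of the union of these slices. Let $\Gamma$ be the image of $\Pic^0(Z/B)\times_{\cG}M_1$ in $B\times M_1$. Then b) holds.

A birational class contains only countably many minimal models with canonical singularities. Indeed, each of them is the ample model of a rational N\'eron--Severi class on one fixed $\Q$-factorial terminal minimal model. Each model has only countably many divisor classes modulo $\Pic^0$. So a birational class is a countable union of sets $C_q$, and a) follows.
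\end{proof}

We can now construct the upper row of \eqref{diagram}. The use of Gabber's theorem below follows Viehweg \cite{Vie10}.

\begin{prop}\label{structure}
Let $V\to U$ be a smooth projective family over a normal quasi-projective variety, whose general fiber is not rationally connected. There are a finite Galois cover $U'\to U$, a canonical family $\cZ\to M'$ and a morphism $\mu':U'\to M'$ such that:
\begin{itemize}
\item[a)] for $x'\in U'$ over $x\in U$, the fiber $\cZ_{\mu'(x')}$ is birational to $R(V_x)$, and it is isomorphic to $V_x$ if all fibers of $V\to U$ have semi-ample canonical sheaves;
\item[b)] for $m$ sufficiently divisible, $\frac1{mP}\det\cE_m$ extends to a nef $\Q$-line bundle $\lambda'$ on a projective compactification $\bar M'$, and the metric \eqref{norm} is moderate;
\item[c)] $\mathbf B_+(\lambda')\cap M'=\emptyset$.
\end{itemize}
\end{prop}

\begin{proof}
Rational quotients are not uniruled \cite{GHS}. So they have pseudo-effective canonical class \cite{BDPP}, and hence good minimal models \cite{OAI,HJL}. Apply Theorem~\ref{known}\,b) to the relative rational quotient. We get a canonical family over a dense affine open subset of $U$, with fibers birational to the $R(V_x)$.

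Complete this family by Lemma~\ref{completion} over an alteration of a compactification of $U$, and let $B$ be the preimage of $U$. Apply Lemma~\ref{goodred} to a general curve through each point of $B$. It shows that $Z_B\to B$ is canonical, and that each of its fibers is birational to the corresponding $R(V_x)$. In the semi-ample case we take instead $B=U$ and $Z_B=V$. This is a canonical family by the invariance of plurigenera.

Now apply Lemma~\ref{slice}. The image of $\Gamma$ in $U\times M_1$ is proper and surjective over $U$ with countable fibers, so it is finite over $U$. Let $\Gamma_0$ be a component of it that surjects onto $U$. Let $M'$ be the normalization of the closure of the image of $\Gamma_0$ in $M_1$.

Apply Lemma~\ref{completion} to $\cZ\to M'$, obtaining $Z\to Y\supset Y^\circ$. Replace $M'$ by its normalization in $\C(Y)$, so that $Y^\circ\to M'$ is a desingularization. Let $U'\to U$ be a finite Galois cover dominating a component of $\Gamma_0\times_{M_1}M'$. This gives a).

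The fibers of $Y^\circ\to M'$ have bounded degree in a projective space. So every map from a smooth curve to $M'$ lifts to $Y$ after a finite cover of bounded degree. Hence there is one integer $k>0$ such that the pull-back of $(\det\cE_m)^k$ to any smooth curve has an extension to the completed curve for which the metric is moderate. Such an extension is unique. The compatibility conditions of Theorem~\ref{known}\,e) therefore hold, and we obtain $\bar M'$ and $\lambda'$. After blowing up outside $M'$, we may assume that $\bar M'$ is projective and that its boundary supports a Cartier divisor. Nefness and moderateness can be checked on a common resolution of $\bar M'$ and $Y$. This proves b).

Let $T\subset\bar M'$ be a positive-dimensional subvariety meeting $M'$. Choose a projective manifold $T'$ that maps to the common resolution and is generically finite onto $T$. The pull-back of $Z$ to $T'$ has maximal variation by Lemma~\ref{slice}\,a). So $\lambda'|_T$ is big by Theorem~\ref{known}\,c). Now c) follows from Theorem~\ref{known}\,f).
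\end{proof}

Let $G$ be the Galois group of $U'\to U$, and $d=|G|$. Define $M\subset\bar M$ as in \eqref{diagram}, and put $\mu(x)=\sum_{\xi\in G}\mu'(\xi x')$. The $\Q$-line bundle $\frac1d\sum_i\operatorname{pr}_i^*\lambda'$ descends to a nef $\Q$-line bundle $\lambda$ on $\bar M$, with a moderate metric over $M$.

Let $H'$ be ample on $\bar M'$, and let $k\lambda'-H'$ be generated over $M'$. A general section $\tau$ of this bundle does not vanish at $d$ given points of $M'$, and $\tau^{\boxtimes d}$ descends to $\bar M$. Hence
\begin{equation}\label{Bplus}
\mathbf B_+(\lambda)\cap M=\emptyset .
\end{equation}

\section{Cyclic Covers and Birational Relative Isotriviality}
This section contains the proof of Theorem~\ref{A}. We begin with a local form of the construction in \cite{VZ03}.

Let $\Pi\to\D$ be a flat projective family of $l$-dimensional varieties with canonical singularities. Let $s$ be a holomorphic family of non-zero $m$-canonical forms $s_t$ on its fibers. Take the $m$-th root of $s$ and resolve singularities, shrinking the disc if necessary. We get a generically finite morphism $\pi:\hat\Pi\to\Pi$ of degree $m$ from a possibly disconnected manifold, and a relative $l$-form $\sigma$ with $\sigma^m=\pi^*s$.

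Outside a discrete set, $\hat\Pi\to\D$ is smooth and $\sigma$ is holomorphic. There, let $\theta$ be the Higgs field of the primitive middle cohomology, evaluated on $\partial_t$. Using the Hodge norm, put
\[
a_k=\tfrac1m\|\theta^k\sigma\|^2 .
\]
Thus $a_0=\int_{\Pi_t}|s_t|^{2/m}$ and $a_{l+1}=0$.

\begin{lem}\label{hodge}\
\begin{itemize}
\item[a)] Where $a_k>0$, we have $\partial_t\partial_{\bar t}\log a_k\ge a_k/a_{k-1}-a_{k+1}/a_k$. The first term is omitted for $k=0$.
\item[b)] At general $t$, the ratios $a_k/a_0$ are unchanged when $s$ is multiplied by a holomorphic function of $t$. They are also unchanged when $s$ is pulled back by a dominant generically finite meromorphic map of families.
\item[c)] If $\Pi\to\D$ is smooth, then $a_k\le Ca_0$ over any compact subset of $\D$. The constant is independent of $s$, which need only be defined near the point considered.
\end{itemize}
\end{lem}

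\begin{proof}
a) Let $v$ be a holomorphic section of a Hodge bundle. Griffiths' curvature formula gives
\[
\partial_t\partial_{\bar t}\log\|v\|^2\ge(\|\theta^*v\|^2-\|\theta v\|^2)/\|v\|^2 .
\]
For $v=\theta^k\sigma$ with $k\ge1$, the Cauchy--Schwarz inequality gives $\|\theta^*v\|\,\|\theta^{k-1}\sigma\|\ge\|v\|^2$.

b) The map $\theta$ is linear over functions. A generically finite map of families induces one between the cyclic covers. Pull-back along it is a morphism of variations of Hodge structure, and it multiplies the intersection form by the degree.

c) Fix a K\"ahler form $\omega_0$ on $\Pi$, after shrinking the disc slightly. A smooth lift of $\partial_t$ gives locally bounded Kodaira--Spencer forms $\kappa_t\in A^{0,1}(T_{\Pi_t})$. The differential $d\pi$ sends the Kodaira--Spencer class of $\hat\Pi$ to $\pi^*[\kappa_t]\in H^1(\hat\Pi_t,\pi^*T_{\Pi_t})$. Hence the natural maps
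\[
H^k(\hat\Pi_t,\pi^*\Omega^{l-k}_{\Pi_t})\longrightarrow H^k(\hat\Pi_t,\Omega^{l-k}_{\hat\Pi_t})
\]
carry contraction with $\pi^*\kappa_t$ to $\theta$. Now $\sigma$ is a section of $\pi^*\Omega^l_{\Pi_t}$ of pointwise norm $|s_t|^{1/m}$. So $\theta^k\sigma$ is represented, up to sign, by the smooth $(l-k,k)$-form $\phi_k$ obtained by contracting $\sigma$ with $\pi^*\kappa_t$ a total of $k$ times.

Let $\hat\omega$ be a K\"ahler form on $\hat\Pi_t$, and put $\omega_\eta=\pi^*\omega_0+\eta\hat\omega$. The map $d\pi$ has norm at most $1$ for this metric. Thus $|\phi_k|_{\omega_\eta}\le C\sup|s_t|^{1/m}$, with $C$ independent of $\eta$, $s$ and $\hat\Pi$. Let $h$ be the $\omega_\eta$-harmonic form in the Dolbeault class of $\phi_k$. Then
\[
m\,a_k=\Bigl|\int h\wedge\bar h\Bigr|\le\|h\|^2_{L^2}\le\|\phi_k\|^2_{L^2}\le C^2\sup|s_t|^{2/m}\operatorname{Vol}(\hat\Pi_t,\omega_\eta).
\]
As $\eta\to0$, the volume tends to $m\operatorname{Vol}(\Pi_t,\omega_0)$. Finally $\sup|s_t|^{2/m}\le C'a_0$, by the sub-mean value inequality in coordinate charts.
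\end{proof}

From now on we use the setting and notation of Proposition~\ref{structure}, with $n=\dim R(V_x)\ge1$.

\begin{prop}[Local Arakelov inequality]\label{key}
Let $\varepsilon\in(0,1)$ be rational. There are a positive multiple $\omega$ of a Fubini--Study form on $\bar M$, with $[\omega]-(1-\varepsilon)\lambda$ ample, and a continuous function $\chi:M\to\mathbb R$ with the following property. For every hyperbolic Riemann surface $S$ and every holomorphic map $\gamma:S\to U$, there is an upper semicontinuous function $\psi$ on $S$ such that, with $\Phi=\mu\circ\gamma$,
\[
\chi\circ\Phi\le\psi\le0,\qquad \Phi^*\omega\le\frac n2\,\omega_S+dd^c\psi .
\]
\end{prop}

\begin{proof}
Let $D$ be an effective Cartier divisor with support $\bar M\setminus M$, and let $H$ be ample on $\bar M$. By \eqref{Bplus}, for some $k_0$ the line bundle $k_0\lambda-H$ has finitely many sections $\tau_i$ that are divisible by $1_D$ and have no common zero in $M$. Choose $\omega$ in the ample class $(1-\varepsilon)\lambda+\frac{\varepsilon}{k_0}H$.

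Fix a smooth metric on $\lambda$ with curvature $\alpha$, and let $\nu$ be as in Definition~\ref{moderate}. Give $k_0\lambda-H$ the induced metric, of curvature $\frac{k_0}{\varepsilon}(\alpha-\omega)$. Put $\beta=\frac{\varepsilon}{k_0}\log\sum|\tau_i|^2$. The metric \eqref{norm} is moderate, so after scaling the $\tau_i$ we have, on $M$,
\begin{equation}\label{beta}
\alpha+dd^c\beta\ge\omega,\qquad \beta-C\le\beta+\nu\le0 .
\end{equation}

Let $t$ be a coordinate on a small disc centered at a point $t_0\in S$. After a base change ramified at $t_0$, the map $\gamma$ lifts to a map $\gamma'$ into $U'$. For $\xi\in G$, let $\cZ_\xi$ be the pull-back of $\cZ$ by $\mu'\xi\gamma'$, and let $e_\xi$ be a frame of its bundle $\det\cE_m$. The fiber product $\Pi=\prod_\xi\cZ_\xi^P$ has relative dimension $l=dPn$ and carries the form $s=\boxtimes_\xi s_{e_\xi}$.

We form the functions $a_k$ on a punctured neighborhood of $t_0$, always with respect to $\partial_t$. Two germs of lifts of $\gamma$ differ by an element of $G$, which only permutes the factors of $\Pi$. So by Lemma~\ref{hodge}\,b) the functions
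\[
b_k=\frac{a_k}{a_0}\,\rho^{-k}\exp\bigl(dP\,(\beta+\nu)\circ\Phi\bigr)
\]
are independent of all choices. They are defined outside a closed discrete set $E\subset S$, and $0<b_0\le1$. By \eqref{norm}, the function $dP\,\nu\circ\Phi-\log a_0$ is smooth, and its $dd^c$ is $dP\,\Phi^*\alpha$. Hence the $b_k$ are smooth on $S\setminus E$. By Lemma~\ref{hodge}\,a) and \eqref{beta}, they satisfy \eqref{toda} with $\Omega=dP\,\Phi^*\omega$.

It remains to bound $a_k/a_0$ near $t_0$. This is where the smoothness of $f$ enters the analysis. Over a small $t$-disc, choose a complete intersection $W\subset\gamma^*V$ of relatively very ample divisors, smooth of relative dimension $n$. Each $W_t$ is irreducible and meets the general fiber of the MRC fibration of $V_{\gamma(t)}$. So $W_t$ dominates $R(V_{\gamma(t)})$.

Let $B_0\subset U'$ be the Zariski closure of the image of $\gamma'$. Hilbert schemes have countably many components. So the birational maps of Proposition~\ref{structure}\,a) can be chosen in a family over a dense open subset of an alteration $B_1\to B_0$. After a further ramified base change, the germ $\gamma'$ lifts to $B_1$ with Zariski dense image. We obtain meromorphic maps $\gamma^*V\dashrightarrow\cZ_\xi$ that are MRC fibrations on general fibers. They give a dominant generically finite map from the fiber power $W^{dP}$ to $\Pi$.

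By Lemma~\ref{hodge}\,b), at general $t$ we may compute $a_k/a_0$ on $W^{dP}$. This family is smooth over the whole $t$-disc. The form on it may be multivalued, but the constant in Lemma~\ref{hodge}\,c) does not depend on the form. So $a_k/a_0$ is bounded near $t_0$. By \eqref{beta}, so is $b_k$.

Lemma~\ref{schwarz} now provides $w$. Put $c_l=l\log(l(l+1))$ and
\[
\psi=\frac{w-c_l}{dP},\qquad \chi=\beta-C-\frac{c_l}{dP}.
\]
The inequality $\psi\ge\chi\circ\Phi$ holds outside $E$ by \eqref{beta}, and on $E$ by upper semicontinuity. The other two inequalities follow from the lemma, since $l=dPn$.
\end{proof}

\begin{thm}\label{lipschitz}
There is a distance $d_M$ on $M$ such that $d_M(\mu(x),\mu(y))\le d_U(x,y)$ for all $x,y\in U$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{key} with $\varepsilon=1/2$ to a map $\gamma:\D\to U$, and write $\omega=c\,\omega_{FS}$. After a unitary change of coordinates, $\Phi$ has a nowhere vanishing lift $F=(F_0,\dots,F_q)$ with $F(0)=(1,0,\dots,0)$. Let $\mathfrak m$ be the mean of $\log\|F\|$ on the circle $|t|=1/2$. Jensen's formula gives
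\[
c\,\mathfrak m=\int_0^{1/2}\frac{dr}r\int_{|t|<r}\Phi^*\omega\ \le\ C_n-\tfrac12\psi(0)\ \le\ C_n-\tfrac12\chi(\Phi(0)),
\]
where $C_n$ depends only on $n$. For $i\ge1$ the function $\log|F_i(t)/t|$ is subharmonic, so $|F_i'(0)|\le2e^{\mathfrak m}$.

Thus the Fubini--Study norm of $\Phi'(0)$ is at most $u(\Phi(0))$, for a continuous function $u>0$ on $M$ that is independent of $\gamma$. Composing with automorphisms of $\D$, we see that $\Phi$ decreases lengths from the Poincar\'e metric to $u^{-1}|\cdot|_{FS}$. Let $d_M$ be the length distance of the latter metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Rational connectedness is invariant under smooth deformations, so we may assume that no fiber is rationally connected. By Matsusaka's big theorem, some power $\mathcal L$ of the relatively ample bundle is very ample on every fiber and has no higher cohomology there. Let $\tilde U\to U$ be the frame bundle of $f_*\mathcal L$.

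Every holomorphic disc in $U$ lifts to $\tilde U$. The fibers of $\tilde U\to U$ are general linear groups, on which the Kobayashi pseudodistance vanishes. Hence $d_{\tilde U}(\tilde x,\tilde y)=0$ for any points $\tilde x,\tilde y$ over $x,y$.

The family induces a holomorphic map from $\tilde U$ to the Hilbert scheme of smooth connected subvarieties of a projective space. Let $U_1$ be the normalization of the Zariski closure of the image. In the semi-ample case we keep only the locus where the canonical sheaf is semi-ample, which is open by the invariance of plurigenera. Since $\tilde U$ is a connected manifold, the map lifts to $\tilde U\to U_1$.

The images of $\tilde x$ and $\tilde y$ are at Kobayashi pseudodistance zero in $U_1$. By Theorem~\ref{lipschitz} for the universal family over $U_1$, they have the same image under $\mu$. Proposition~\ref{structure}\,a) gives both assertions.
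\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Part a) and the first case of b) are immediate. In the second case of b), Theorem~\ref{lipschitz} shows that the morphism $\mu$ is constant on a Zariski dense set, hence constant. For c), suppose that $d_U(x,y)=0$ with $x\ne y$. Every chain of discs from $x$ to $y$ crosses each small sphere around $x$. By compactness and the continuity of $d_U$, each such sphere contains a point at pseudodistance zero from $x$. This gives uncountably many fibers with birational rational quotients.
\end{proof}

\begin{rmk}\label{recover}
In the setting of \cite{LSZ}, the fibers along an entire curve are isomorphic by Theorem~\ref{A}. A manifold has only countably many polarizations up to numerical equivalence, so the classifying map is constant on the curve. This is \cite[Theorem~A]{LSZ}, with polarizations read up to numerical equivalence. Such a reading is necessary: consider a fixed curve of genus two, polarized by the points of its $\Pic^1$.
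\end{rmk}

\section{The Second Main Theorem}
\begin{proof}[Proof of Theorem~\ref{C}]
Put $S^\circ=S\setminus\Sigma$. The map $\Phi=\mu\circ\gamma$ is not constant, so $S^\circ$ is hyperbolic by Theorem~\ref{lipschitz}. Let $\omega$ and $\psi$ be given by Proposition~\ref{key} on $S^\circ$.

\emph{Extension.} Near a point of $\Sigma$, the form $\omega_{S^\circ}$ is bounded by the Poincar\'e form of a punctured disc. So it has finite mass, and its extension by zero has a subharmonic potential $v$. The function $\psi+\frac n2v$ is subharmonic and bounded above on the punctured disc, so it extends subharmonically. Its Riesz measure dominates $\Phi^*\omega$. Thus $\Phi$ has finite area near the puncture, and it extends holomorphically by Bishop's theorem applied to its graph. Now subtract a smooth potential of $\Phi^*\omega$ and extend subharmonically once more. This shows that
\begin{equation}\label{global}
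\Phi^*\omega\le\tfrac n2\,\omega_{S^\circ}+dd^c\psi\qquad\text{on all of }S .
\end{equation}

\emph{The inequality.} For a function $u$ on $S$ put
\[
\mathfrak m_u(r)=\frac1{2\pi}\int_0^{2\pi}\sum_{p(z)=re^{i\vartheta}}u(z)\,d\vartheta .
\]
Jensen's formula reads $N(r,dd^cu)=\frac12\mathfrak m_u(r)+O(1)$. Set $A(r)=N(r,\omega_{S^\circ})$, which tends to infinity with $r$. Since $\psi\le0$ and $[\omega]-(1-\varepsilon)\lambda$ is ample, \eqref{global} gives
\begin{equation}\label{TA}
(1-\varepsilon)\,T_\Phi(r,\lambda)\le\tfrac n2A(r)+O(1).
\end{equation}

We estimate $A$ by the classical method of F.~Nevanlinna and Ahlfors. Write the Poincar\'e metric of $S^\circ$ as $\varrho\,|dp|^2$. It has cusps at $\Sigma$, so $dd^c\log\varrho=\omega_{S^\circ}-[\Sigma]-[\Ram p]$. By Jensen's formula and the concavity of the logarithm,
\[
A(r)\le N(r,\Sigma)+N(r,\Ram p)+\tfrac\delta2\log\mathfrak m_\varrho(r)+O(1).
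\]
Let a prime denote differentiation with respect to $\log r$. Then $A''=4r^2\mathfrak m_\varrho(r)$ almost everywhere. The functions $A$ and $A'$ are positive and increasing for $r>1$. So Borel's lemma gives $A''\le(A')^2\le A^4$ outside a set of finite logarithmic measure. Outside that set,
\[
A(r)\le N(r,\Sigma)+N(r,\Ram p)-\delta\log r+2\delta\log A(r)+O(1).
\]
The last two terms are $o(A(r))$. Since $\varepsilon$ is arbitrary, \eqref{TA} yields the inequality of the theorem.

\emph{Optimality.} Let $U=\mathbb P^1\setminus\{0,1,\infty\}$, and let $V$ be the $n$-th fiber power of the Legendre family. The Hodge bundle of the Legendre family has curvature $-dd^c\log\operatorname{Im}\tau=\frac12\omega_U$, where $\tau$ is the period. Also $\int_U\omega_U=1$. So the metric \eqref{norm} on $\mu^*\lambda$ has curvature $\frac n2\omega_U$. As this metric is moderate, $\mu^*\lambda$ has degree $n/2$ on $\mathbb P^1$. Therefore $T_\Phi(r,\lambda)=\frac n2T(r,\gamma)+O(1)$, where $T(r,\gamma)$ is the usual Nevanlinna characteristic.

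Take $S=\C$ and $p=\mathrm{id}$. For $\gamma(z)=z$ and $\Sigma=\{0,1\}$, both $T(r,\gamma)$ and $N(r,\Sigma)-\log r$ equal $\log r+O(1)$. For $\gamma(z)=e^z$ and $\Sigma=2\pi i\mathbb Z$, both are asymptotic to $r/\pi$. So the constant $n/2$ cannot be lowered, for either algebraic or transcendental curves.
\end{proof}

\appendix
\section{Growth of the Narasimhan--Simha Norm}\label{app}
We prove that the metric in Lemma~\ref{completion} is moderate. Related estimates are in \cite{Tak16}. What we need in addition is that the components of $\Delta$ which meet $Y^\circ$ contribute nothing.

\begin{proof}[End of the proof of Lemma~\ref{completion}]
Let $g:Z\to Y$ be the projection, and let $D$ be the pull-back to $Y$ of the boundary divisor of $\bar B$. For a local section $s$ of $\cE_m$, put $I_s(y)=\int_{Z_y}|s|^{2/m}\in[0,\infty]$. This is the supremum of the continuous functions obtained by inserting cut-off functions supported in the smooth locus of $g$. So $I_s$ is lower semicontinuous.

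The same holds for $\|e\|$, where $e$ is a local frame of $\det\cE_m$. The fibers are reduced and $\cE_m$ commutes with base change, so $\|e\|$ is positive at every point of $Y$. It is therefore locally bounded below by a positive constant.

For the upper bound, expand the determinant $s_e$. It then suffices to prove, locally on $Y$, that
\begin{equation}\label{logbound}
I_s(y)\le C\bigl(1+\bigl|\log|1_D(y)|\bigr|\bigr)^{\dim Z_y}.
\end{equation}
By lower semicontinuity we need only treat general $y$. So we may integrate over $X_y$, regarding $s$ as a section of $mK_{X/Y}$.

Let $\Delta_i$ be a component of $\Delta$ that is not contained in $D$. Over its generic point the fibers of $g$ are canonical. By inversion of adjunction, $(Z,g^*\Delta_i)$ is plt there, and $g^*\Delta_i$ is irreducible. Every component of $h^*\Delta_i$ dominates $\Delta_i$ and has multiplicity one. Hence all these components but at most one have positive discrepancy over $Z$, and $s$ vanishes along them.

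Cover a fiber of $h$ by finitely many unit polydiscs with coordinates as in \eqref{ss}. If $\{y_i=0\}\not\subset D$, choose $j_i\in J_i$ so that $s$ is divisible by $x_j$ for all $j\in J_i\setminus\{j_i\}$. This is possible by the previous paragraph. For the other $i$, choose $j_i\in J_i$ arbitrarily.

The $x_j$ other than the $x_{j_i}$ are coordinates on $X_y$. A generator of $K_{X/Y}$ restricts to the wedge product of the forms $dx_j/x_j$, for $j\in\bigcup_i(J_i\setminus\{j_i\})$, and of the forms $dx_j$, for $j\notin\bigcup_iJ_i$. So the integral of $|s|^{2/m}$ over the part of $X_y$ in the polydisc is bounded by a constant times a product of integrals in one variable.

A variable $x_j$ with $j\in J_i\setminus\{j_i\}$ contributes
\[
\int_{|x|<1}|x|^{2/m-2}<\infty\quad\text{if }\{y_i=0\}\not\subset D,\qquad
\int_{|y_i|<|x|<1}|x|^{-2}=2\pi\log\frac1{|y_i|}\quad\text{otherwise}.
\]
In the second case $|1_D|\le C|y_i|$. The remaining variables contribute constants. This proves \eqref{logbound}.
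\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AK00]{AK00} D.~Abramovich and K.~Karu. Weak semistable reduction in characteristic 0. \emph{Invent. Math.} 139 (2000).

\bibitem[ALT18]{ALT} K.~Adiprasito, G.~Liu and M.~Temkin. Semistable reduction in characteristic 0. arXiv:1810.03131.

\bibitem[BPW17]{BPW} B.~Berndtsson, M.~P\u aun and X.~Wang. Algebraic fiber spaces and curvature of higher direct images. arXiv:1704.02279.

\bibitem[Bir17]{Bir17} C.~Birkar. The augmented base locus of real divisors over arbitrary fields. \emph{Math. Ann.} 368 (2017).

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem[BDPP13]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell. The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. \emph{J. Algebraic Geom.} 22 (2013).

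\bibitem[BB20]{BB} D.~Brotbek and Y.~Brunebarbe. Arakelov--Nevanlinna inequalities for variations of Hodge structures and applications. Preprint, 2020.

\bibitem[Den19]{Den19} Y.~Deng. Hyperbolicity of coarse moduli spaces and isotriviality for certain families. arXiv:1908.08372.

\bibitem[Den22]{Den22} Y.~Deng. On the hyperbolicity of base spaces for maximally variational families of smooth projective varieties (with an appendix by D.~Abramovich). \emph{J. Eur. Math. Soc.} 24 (2022).

\bibitem[DLSZ]{DLSZ} Y.~Deng, S.~Lu, R.~Sun and K.~Zuo. Picard theorems for moduli spaces of polarized varieties. arXiv:1911.02973.

\bibitem[Fuj16]{Fuj16} O.~Fujino. Direct images of relative pluricanonical bundles. \emph{Algebr. Geom.} 3 (2016), with a corrigendum in the same volume.

\bibitem[GHS03]{GHS} T.~Graber, J.~Harris and J.~Starr. Families of rationally connected varieties. \emph{J. Amer. Math. Soc.} 16 (2003).

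\bibitem[HJL26]{HJL} Z.~Hu, Y.~Ji and K.~Liu. Log abundance via pluricanonical nonvanishing. arXiv:2612.25116.

\bibitem[Jia26]{Jia26} X.~Jiang. Quasi-projective moduli for polarized klt good minimal models. arXiv:2605.09898.

\bibitem[Kaw85]{Kaw85} Y.~Kawamata. Minimal models and the Kodaira dimension of algebraic fiber spaces. \emph{J. Reine Angew. Math.} 363 (1985).

\bibitem[Kaw99]{Kaw99} Y.~Kawamata. Deformations of canonical singularities. \emph{J. Amer. Math. Soc.} 12 (1999).

\bibitem[Kle05]{Kle05} S.~Kleiman. The Picard scheme. In \emph{Fundamental algebraic geometry}, Amer. Math. Soc., 2005.

\bibitem[Kol96]{Kol96} J.~Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[Kol23]{Kol23} J.~Koll\'ar. \emph{Families of varieties of general type}. Cambridge Univ. Press, 2023.

\bibitem[KV04]{KV04} A.~Kresch and A.~Vistoli. On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map. \emph{Bull. London Math. Soc.} 36 (2004).

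\bibitem[LSZ20]{LSZ} S.~Lu, R.~Sun and K.~Zuo. Holomorphic curves in base spaces of families of polarized manifolds. arXiv:2010.04063.

\bibitem[NS68]{NS68} M.~S.~Narasimhan and R.~R.~Simha. Manifolds with ample canonical class. \emph{Invent. Math.} 5 (1968).

\bibitem[OAI26]{OAI} OpenAI. Log abundance in characteristic zero. Preprint, September 2026.

\bibitem[PTW19]{PTW19} M.~Popa, B.~Taji and L.~Wu. Brody hyperbolicity of base spaces of certain families of varieties. \emph{Algebra Number Theory} 13 (2019).

\bibitem[Sch12]{Sch12} G.~Schumacher. Positivity of relative canonical bundles and applications. \emph{Invent. Math.} 190 (2012).

\bibitem[Sun20]{Sun20} R.~Sun. Second Main Theorem on the moduli spaces of polarized varieties. arXiv:2008.01624.

\bibitem[Taj23]{Taj23} B.~Taji. Birational geometry of smooth families of varieties admitting good minimal models. \emph{Eur. J. Math.} 9 (2023).

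\bibitem[Tak16]{Tak16} S.~Takayama. Singularities of Narasimhan--Simha type metrics on direct images of relative pluricanonical bundles. \emph{Ann. Inst. Fourier} 66 (2016).

\bibitem[TY15]{TY15} W.-K.~To and S.-K.~Yeung. Finsler metrics and Kobayashi hyperbolicity of the moduli spaces of canonically polarized manifolds. \emph{Ann. of Math.} 181 (2015).

\bibitem[Vie83]{Vie83} E.~Viehweg. Weak positivity and the additivity of the Kodaira dimension II: the local Torelli map. In \emph{Classification of algebraic and analytic manifolds}, Progr. Math. 39, Birkh\"auser, 1983.

\bibitem[Vie95]{Vie95} E.~Viehweg. \emph{Quasi-projective moduli for polarized manifolds}. Springer, 1995.

\bibitem[Vie10]{Vie10} E.~Viehweg. Compactifications of smooth families and of moduli spaces of polarized manifolds. \emph{Ann. of Math.} 172 (2010).

\bibitem[VZ03]{VZ03} E.~Viehweg and K.~Zuo. On the Brody hyperbolicity of moduli spaces for canonically polarized manifolds. \emph{Duke Math. J.} 118 (2003).

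\bibitem[VZ06]{VZ06} E.~Viehweg and K.~Zuo. Numerical bounds for semi-stable families of curves or of certain higher-dimensional manifolds. \emph{J. Algebraic Geom.} 15 (2006).

\bibitem[Vis89]{Vis89} A.~Vistoli. Intersection theory on algebraic stacks and on their moduli spaces. \emph{Invent. Math.} 97 (1989).

\end{thebibliography}
\end{document}
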